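\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Sensitivity and Averaging in No-Regret Learning:\\ The Price of Last-Iterate Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much regret a learning rule must give up so that its actual play converges almost surely in games with noisy feedback, and we show that the threshold is $\sqrt{T\log\log T}$.

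Using an energy function with a time-varying sensitivity, we prove that plain dual averaging converges to a Nash equilibrium in every monotone game, with a regret that exceeds this threshold by an arbitrarily slowly growing factor. The same holds for exponential weights with implicit exploration under bandit feedback. Below the threshold, no rule converges in every zero-sum game with noisy payoffs. Finally, we disprove a conjecture of Muthukumar, Phade and Sahai: in matching pennies, there are mean-based rules with $O(\sqrt T)$ regret whose mixed strategies converge almost surely.
\end{abstract}

\section{Introduction}
We study $N$ players who repeatedly play a game. Its Nash equilibria are the solutions $x^\star\in\X$ of the variational inequality
\begin{equation}\label{eq:vi}
\ip{F(x^\star)}{x-x^\star}\ge 0\qquad\text{for all }x\in\X,
\end{equation}
where $\X$ is the product of the strategy sets and $F$ collects the gradient of each player's loss with respect to her own strategy. We take $F$ to be monotone, which covers two-player zero-sum games and convex minimization ($N=1$). The basic learning rule in this setting is dual averaging \cite{nesterov}, also called follow-the-regularized-leader. It sums gradient estimates $g_t$ in a dual variable, and plays a mirror image of the rescaled sum:
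\begin{equation}\label{eq:da}
\mathrm{DA}_s\ \begin{cases}
z_{t+1}=z_t-g_t,\qquad z_1=0,\\
x_t=\nabla\psi^*(z_t/s_t).
\end{cases}
\end{equation}
Here $1/s_t$ is the sensitivity of the mirror map $\nabla\psi^*$. With $s_t=\sqrt t$, each player has the optimal regret $O(\sqrt T)$ against arbitrary opponents, and the time average of $x_t$ approaches the set $\X^\star$ of equilibria.

\subsection*{Last-iterate convergence}
Convergence of the averages says little about the strategies that are played. In zero-sum games, regularized learning with a constant sensitivity cycles in continuous time \cite{mpp}, and multiplicative weights drifts to the boundary \cite{bp}. Convergence results for dual averaging therefore assume strict monotonicity or a similar stability property \cite{mz}. For general monotone games the rule is usually modified, by optimism \cite{dp} or by adding a Tikhonov term to the game \cite{kns}. With exact feedback, optimism gives convergence at no cost in regret.

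\subsection*{Noisy feedback and related work}
With noise, the two goals are in tension. Muthukumar, Phade and Sahai \cite{mps} considered $2\times2$ competitive games in which the players observe each other's realized actions. They proved that rules with $O(\sqrt T)$ regret cannot converge almost surely if they are \emph{mean-based} (functions of the time and of the opponent's empirical frequencies) and monotone in that argument. They conjectured that monotonicity is not needed. Their theorem also leaves open how much larger the regret has to be.

On the positive side, Hsieh et al.\ \cite{hacm} obtain almost sure convergence in unconstrained games with an optimistic method. Under additive noise it needs square-summable steps, which cost a logarithmic factor in the regret. For bandit feedback, Cai et al.\ \cite{clwz} and Fiegel et al.\ \cite{fiegel} prove polynomial last-iterate rates in zero-sum games, using a strong regularization that does not come with near-optimal regret. Logarithms also appear in minimization: Orabona and P\'al \cite{op} combine almost sure convergence with a rate $T^{-1/2+\epsilon}$, and Li, Chen and Wang \cite{lcw} show that the time-uniform rates of stochastic gradient descent approach $\sqrt{\log T/T}$ without reaching it. To our knowledge, the smallest regret compatible with convergence has not been identified in any of these models.

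Our starting point is the analysis of stochastic mirror descent dynamics by Krichene and Bartlett \cite{kb}, which builds on \cite{ms}. They weight a Bregman divergence by the inverse sensitivity $s(t)$, split the change of this energy into a drift, a second-order correction and a martingale, and control the martingale by an iterated-logarithm envelope. In their drift, the growth of $s$ contributes $\dot s\,(\psi(x^\star)-\psi(x))$, which they bound by $\dot s\,\psi(x^\star)$. We keep this term whole. Its integral is governed by a weighted average of the trajectory, and in a game it supplies the dissipation that monotonicity does not.

\subsection*{Our contributions}
Throughout, $\varphi(t)=\sqrt{t\log\log(t+16)}$.
\begin{itemize}
\item In Theorem~\ref{thm:upper}, we prove that $\mathrm{DA}_s$ converges almost surely to a specific equilibrium of any monotone game when $s_t/\varphi(t)\to\infty$, with regret $O(s_T)$. This holds with noisy gradients and, in finite games, with bandit feedback.
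\item In Theorem~\ref{thm:lower}, we prove that every rule with regret $o(\varphi(T))$ diverges almost surely in some zero-sum game with noisy payoffs. Nothing is assumed about the form of the rule.
\item In Theorem~\ref{thm:mean}, we disprove the conjecture of \cite{mps}.
\end{itemize}
Section~\ref{sec:da} contains a pathwise convergence criterion, and Section~\ref{sec:sto} bounds the noise terms in it. We derive the threshold in Section~\ref{sec:conv}, construct the counterexample in Section~\ref{sec:mean}, and discuss what remains open in Section~\ref{sec:disc}.

\section{Dual averaging dynamics}\label{sec:da}
\subsection{Monotone games and mirror maps}
\begin{assumption}\label{as:game}
Each strategy set $\X^i$ is a non-empty compact convex subset of a finite-dimensional normed space, and each player's loss is convex in her own strategy. The map $F$ is continuous, and $\ip{F(x)-F(y)}{x-y}\ge0$ on $\X=\prod_i\X^i$. Each regularizer $\psi^i$ is continuous and $1$-strongly convex on $\X^i$, with minimum $0$.
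\end{assumption}
Let $\|x\|^2=\sum_i\|x^i\|^2$, $\psi(x)=\sum_i\psi^i(x^i)$, and $\psi^*(z)=\max_{x\in\X}\ip zx-\psi(x)$. Then
\[
\nabla\psi^*(z)=\argmax_{x\in\X}\ \ip zx-\psi(x)
\]
is $1$-Lipschitz. It acts separately on each block, so that each player can run \eqref{eq:da} on her own.

We use two standard facts about continuous monotone maps on compact convex sets \cite{fp}. The solution set $\X^\star$ of \eqref{eq:vi} is non-empty, compact and convex. Moreover (Minty's lemma),
\begin{equation}\label{eq:minty}
x^\star\in\X^\star\iff \ip{F(u)}{u-x^\star}\ge0\ \text{ for all }u\in\X.
\end{equation}
We write $x^\circ$ for the unique minimizer of $\psi$ on $\X^\star$. All players use the same schedule $s$.

\begin{assumption}\label{as:s}
With $s_0=0$, the increments $s_t-s_{t-1}$ are positive and non-increasing, $s_t\to\infty$, and $s_t/t\to0$.
\end{assumption}
In particular, $s_{t+1}\le2s_t$ for $t\ge1$.

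\subsection{Energy decay}
For $u\in\X$, define
\[
L_t(u)=s_t\big[\psi(u)+\psi^*(z_t/s_t)-\ip{z_t/s_t}{u}\big].
\]
This is the Bregman part of the energy of \cite{kb}, written as a Fenchel coupling so that $u$ may lie on the boundary. The function $x\mapsto\ip{z_t}{x}-s_t\psi(x)$ is $s_t$-strongly concave and is maximized at $x_t$. Hence
\begin{equation}\label{eq:coercive}
L_t(u)\ge\tfrac{s_t}{2}\|x_t-u\|^2 .
\end{equation}
The discrete analogue of the It\^o correction is
\begin{equation}\label{eq:delta}
\delta_t=s_t\psi^*(z_{t+1}/s_t)-s_t\psi^*(z_t/s_t)+\ip{g_t}{x_t}\ \le\ \frac{\|g_t\|_*^2}{2s_t}.
\end{equation}

\begin{lemma}\label{lem:energy}
For any sequence $(g_t)$, any $u\in\X$ and any $T\ge1$,
\begin{equation}\label{eq:energy}
L_{T+1}(u)+\sum_{t=1}^T\ip{g_t}{x_t-u}\le\sum_{t=1}^{T+1}(s_t-s_{t-1})\big(\psi(u)-\psi(x_t)\big)+\sum_{t=1}^T\delta_t .
\end{equation}
The same inequality holds for each player separately.
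\end{lemma}
\begin{proof}
Let $h_t(z)=s_t\psi^*(z/s_t)=\max_{x\in\X}\ip zx-s_t\psi(x)$. Since $x_{t+1}$ attains the maximum in $h_{t+1}(z_{t+1})$,
\begin{align*}
h_{t+1}(z_{t+1})&\le h_t(z_{t+1})-(s_{t+1}-s_t)\psi(x_{t+1})\\
&=h_t(z_t)-\ip{g_t}{x_t}+\delta_t-(s_{t+1}-s_t)\psi(x_{t+1}).
\end{align*}
As $L_t(u)=s_t\psi(u)+h_t(z_t)-\ip{z_t}{u}$, this gives
\[
L_{t+1}(u)-L_t(u)\le-\ip{g_t}{x_t-u}+(s_{t+1}-s_t)\big(\psi(u)-\psi(x_{t+1})\big)+\delta_t .
\]
We sum over $t$, and use $L_1(u)=s_1(\psi(u)-\psi(x_1))$.
\end{proof}

\subsection{Averaging along the sensitivity}
We collect the effects of noise and discretization in
\[
\mathcal E_T(u)=\sum_{t=1}^T\Big(\delta_t+\ip{F(x_t)-g_t}{x_t-u}\Big).
\]
The next statement is deterministic, and we will apply it to each sample path.

\begin{proposition}\label{prop:path}
Suppose that Assumptions~\ref{as:game} and~\ref{as:s} hold, and that $\limsup_T\mathcal E_T(u)/s_T\le0$ for every $u\in\X$. Then $x_t\to x^\circ$.
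\end{proposition}
\begin{proof}
Define the two averages
\[
\bar x_T=\frac1T\sum_{t=1}^Tx_t,\qquad y_T=\frac1{s_T}\sum_{t=1}^T(s_t-s_{t-1})\,x_t .
\]
By Lemma~\ref{lem:energy} and Jensen's inequality,
\begin{equation}\label{eq:key}
L_{T+1}(u)+\sum_{t=1}^T\ip{F(x_t)}{x_t-u}\le s_{T+1}\big(\psi(u)-\psi(y_{T+1})\big)+\mathcal E_T(u).
\end{equation}
We use this inequality twice, once for the averages and once for the iterates.

(i) \emph{The uniform average approaches $\X^\star$.} By monotonicity, \eqref{eq:key}, and non-negativity of $L$ and $\psi$,
\[
\ip{F(u)}{\bar x_T-u}\le\frac1T\sum_{t=1}^T\ip{F(x_t)}{x_t-u}\le\frac{s_{T+1}\psi(u)+\mathcal E_T(u)}{T}.
\]
The right-hand side has a non-positive upper limit. By \eqref{eq:minty}, every limit point of $\bar x_T$ lies in $\X^\star$, so $\dist(\bar x_T,\X^\star)\to0$.

(ii) \emph{So does $y_T$.} With $\omega_t=s_t-s_{t-1}$, summation by parts gives
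\[
s_Ty_T=\sum_{t=1}^{T-1}t(\omega_t-\omega_{t+1})\,\bar x_t+T\omega_T\,\bar x_T .
\]
The coefficients are non-negative and add up to $s_T$. Thus $y_T$ is a convex combination of the $\bar x_t$, in which the weight of any fixed $t$ tends to zero. The distance to $\X^\star$ is convex and bounded on $\X$, so $\dist(y_T,\X^\star)\to0$. By continuity of $\psi$ and the definition of $x^\circ$, we get $\liminf_T\psi(y_T)\ge\psi(x^\circ)$.

(iii) \emph{The iterates converge.} Take $u=x^\circ$ in \eqref{eq:key}. The sum on the left is non-negative by \eqref{eq:minty}, so \eqref{eq:coercive} gives
\[
\tfrac12\|x_{T+1}-x^\circ\|^2\le\psi(x^\circ)-\psi(y_{T+1})+\frac{\mathcal E_T(x^\circ)}{s_{T+1}} .
\]
By (ii), the upper limit of the right-hand side is at most zero.
\end{proof}

\begin{remark}
In the unconstrained Euclidean case, the continuous-time version of \eqref{eq:da} reads $s\dot x=-F(x)-\dot s\,x$. After a change of time, this is the Tikhonov flow whose convergence was proved by Cominetti, Peypouquet and Sorin \cite{cps}. A decreasing sensitivity thus acts as a hidden Tikhonov term. It is absent when $s$ is constant, and when a decreasing step size multiplies only the new gradient, which explains why there is no conflict with \cite{mpp,bp}.
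\end{remark}

\section{Stochastic dynamics}\label{sec:sto}
\subsection{Feedback models}
We describe the feedback of one player, and omit her index. Let $\F_t$ be the history up to the end of round $t$. In round $t$ she faces an $\F_{t-1}$-measurable loss vector $v_t$. In self-play $v_t=F^i(x_t)$, and otherwise $v_t$ is chosen by an adversary. Her regret is
\[
\mathrm{Reg}(T)=\max_u\ \E\sum_{t=1}^T\ip{v_t}{x_t-u}.
\]
Set $\gamma_t=\varphi(t)/t$. The function $\varphi$ is concave, as the geometric mean of two non-negative concave functions, and $\varphi(0)=0$. Hence $\gamma_t$ is non-increasing. Also, $\sum_{t\le T}\gamma_t\le2\varphi(T)$.

\begin{enumerate}[(A)]
\item \emph{Noisy gradients.} The player observes $g_t$, with $\E[g_t\mid\F_{t-1}]=v_t$ and $\|g_t\|_*\le G$. This includes observing the opponents' realized actions in a finite game.
\item \emph{Bandit feedback.} Her strategy set is the simplex over $K$ actions, and $v_t\in[0,1]^K$. She draws $A_t\sim x_t$ and observes only a loss $Y_t\in[0,1]$ with $\E[Y_t\mid\F_{t-1},A_t]=v_{t,A_t}$. She uses $\psi(x)=\log K+\sum_ax_a\log x_a$, which is $1$-strongly convex for the $\ell_1$ norm, and the implicit exploration estimate of \cite{kocak,neu},
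\[
g_{t,a}=\frac{Y_t\,\mathbf 1\{A_t=a\}}{x_{t,a}+\gamma_t}.
\]
\end{enumerate}

\subsection{Bounding the martingale terms}
The following envelope plays the role of Lemma~3 of \cite{kb}.
\begin{lemma}\label{lem:env}
Let $(W_t)$ be adapted. Suppose that for some $\kappa\ge0$, $\E[e^{\lambda W_t}\mid\F_{t-1}]\le e^{\kappa\lambda^2}$ for all $t$ and all $\lambda\in(0,\gamma_t]$. Then $\limsup_T\sum_{t\le T}W_t/\varphi(T)<\infty$ almost surely.
\end{lemma}
\begin{proof}
Let $n=2^k$ and $\lambda=\gamma_n$. For $T\le n$, the process $\exp(\lambda\sum_{t\le T}W_t-\kappa\lambda^2T)$ is a supermartingale. By Ville's inequality, with probability at least $1-k^{-2}$,
\[
\max_{T\le n}\sum_{t\le T}W_t\le\kappa\lambda n+\frac{2\log k}{\lambda}=O(\varphi(n)).
\]
We conclude by the Borel--Cantelli lemma, since $\varphi(n)\le2\varphi(T)$ for $n/2<T\le n$.
\end{proof}
By Hoeffding's lemma, this applies to uniformly bounded martingale differences.

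\begin{lemma}\label{lem:noise}
Suppose that Assumptions~\ref{as:game} and~\ref{as:s} hold, that $\inf_ts_t/\sqrt t>0$, and that each player has feedback (A) or (B). Then, in self-play,
\[
\limsup_T\ \sup_{u\in\X}\ \mathcal E_T(u)/\varphi(T)<\infty\qquad\text{a.s.}
\]
Against any adversary, each player has $\mathrm{Reg}(T)=O(s_T+\varphi(T))$.
\end{lemma}
\begin{proof}
The quantity $\mathcal E_T$ is a sum over the players, so we consider one of them.

Under (A), \eqref{eq:delta} gives $\sum_{t\le T}\delta_t=O(\sqrt T)$. We apply Lemma~\ref{lem:env} to $\ip{v_t-g_t}{x_t}$, and to each coordinate of $v_t-g_t$ with both signs. As the strategy set is bounded, this proves the first claim. For the second, we take expectations in \eqref{eq:energy}.

Under (B), there are three terms to bound. First, $\ip{g_t}{x_t}\in[0,1]$, and
\begin{equation}\label{eq:bias}
\E[\ip{g_t}{x_t}\mid\F_{t-1}]=\sum_a\frac{v_{t,a}\,x_{t,a}^2}{x_{t,a}+\gamma_t}\ge\ip{v_t}{x_t}-K\gamma_t .
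\end{equation}
By Lemma~\ref{lem:env}, $\sum_{t\le T}\ip{v_t-g_t}{x_t}\le O(\varphi(T))$ almost surely.

Second, we argue as in \cite{neu}. If $0<\lambda\le\gamma_t$, then $\lambda g_{t,a}\le1$. Using $e^y\le1+y+y^2$ for $y\le1$, and $Y_t^2\le Y_t$,
\[
\E[e^{\lambda g_{t,a}}\mid\F_{t-1}]\le1+\lambda v_{t,a}\,\frac{x_{t,a}(x_{t,a}+2\gamma_t)}{(x_{t,a}+\gamma_t)^2}\le e^{\lambda v_{t,a}} .
\]
Lemma~\ref{lem:env} with $\kappa=0$ gives $\sum_{t\le T}(g_{t,a}-v_{t,a})\le O(\varphi(T))$ for each $a$, almost surely. The same bound then holds for $\sum_{t\le T}\ip{g_t-v_t}{u}$, uniformly over the simplex.

Third, using $\log y\le y-1$, the bound $e^{-y}\le1-y+y^2/2$ for $y\ge0$, and $x_{t,a}g_{t,a}\le1$,
\begin{equation}\label{eq:local}
\delta_t=s_t\log\sum_ax_{t,a}e^{-g_{t,a}/s_t}+\ip{g_t}{x_t}\le\frac{1}{2s_t}\sum_ax_{t,a}g_{t,a}^2\le\frac1{2s_t}\sum_ag_{t,a}.
\end{equation}
The previous step shows that $\sum_{t\le T}\sum_ag_{t,a}=O(T)$ almost surely. Summing over dyadic blocks, we obtain $\sum_{t\le T}\delta_t=O(\sqrt T)$. This proves the first claim.

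Finally, we take expectations in \eqref{eq:energy}, and use \eqref{eq:bias}, \eqref{eq:local} and $\E[g_{t,a}\mid\F_{t-1}]\le v_{t,a}$. This gives
\[
\mathrm{Reg}(T)\le s_{T+1}\log K+K\sum_{t\le T}\Big(\gamma_t+\frac1{2s_t}\Big)=O(s_T+\varphi(T)).\qedhere
\]
\end{proof}

\section{Convergence results}\label{sec:conv}
\subsection{Almost sure convergence}
\begin{theorem}\label{thm:upper}
Suppose that Assumptions~\ref{as:game} and~\ref{as:s} hold, that each player has feedback (A) or (B), and that $s_t/\varphi(t)\to\infty$. A player who uses $\mathrm{DA}_s$ has regret $O(s_T)$ against any adversary. If all players use it, then
\[
x_t\to x^\circ\qquad\text{a.s.}
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:noise} gives the regret bound. It also shows that the hypothesis of Proposition~\ref{prop:path} holds almost surely, for all $u$ at once.
\end{proof}
For example, take any finite two-player constant-sum game, and let both players run exponential weights on their cumulative loss estimates, with learning rate $1/\sqrt{t\log(t+1)}$. Their mixed strategies converge almost surely to the equilibrium of maximal entropy, even if each sees only her own realized loss. The equilibrium need not be unique or interior.

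\subsection{A lower bound on the regret}
We now show that $\varphi$ cannot be replaced by a smaller rate, whatever the rule. Consider a player with two actions. For $|\Delta|\le1/4$, let $\Prob_\Delta$ be the environment in which their losses are independent Bernoulli variables with means $\frac12-\Delta$ and $\frac12+\Delta$, independent across rounds. Let $p_t$ be the probability that she gives to the first action. It may depend on private randomness and on all past losses of both actions, so bandit rules are included.

\begin{theorem}\label{thm:lower}
Suppose that a rule has regret at most $R(T)$ under every $\Prob_\Delta$ and for every $T$, with $R(T)/\varphi(T)\to0$. Then
\[
\liminf_tp_t=0\quad\text{and}\quad\limsup_tp_t=1\qquad\Prob_0\text{-a.s.}
\]
\end{theorem}
The argument follows Farrell's lower bound for sequential tests \cite{farrell}. At each time scale, the rule has to react to a small bias, so it reacts with some probability when there is none. These probabilities are not summable.

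\begin{proof}
By symmetry, it suffices to treat the upper limit. If the claim fails, there are $\rho>0$ and $n$ such that $\tau=\inf\{t\ge n:p_t>1-\rho\}$ satisfies
\[
\beta:=\Prob_0(\tau=\infty)>0 .
\]
Let $\F_t$ be generated by the private randomness and the losses of the first $t$ rounds. The likelihood ratio $\Lambda_t$ of $\Prob_\Delta$ to $\Prob_0$ on $\F_t$ satisfies
\[
\E_0\Lambda_t^2=(1+4\Delta^2)^{2t}\le e^{8\Delta^2t}.
\]
For large $m$, take $\Delta=\beta/(8\sqrt m)$ and $M=\lfloor m\log\log m\rfloor$.

On $\F_m$, the total variation distance between the two laws is at most $\frac12(e^{\beta^2/8}-1)^{1/2}\le\beta/4$. Hence $\Prob_\Delta(\tau>m)\ge3\beta/4$. On the other hand, the regret under $\Prob_\Delta$ equals $2\Delta\sum_{t\le M}\E_\Delta[1-p_t]$, so
\[
2\Delta\rho\,(M-n)\,\Prob_\Delta(\tau>M)\le R(M).
\]
Since $\Delta M/\varphi(M)\to\beta/8$, we have $\Prob_\Delta(\tau>M)\to0$ as $m\to\infty$. Thus $\Prob_\Delta(m<\tau\le M)\ge\beta/2$ for large $m$. By the Cauchy--Schwarz inequality,
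\[
\Prob_0(m<\tau\le M)\ge\frac{(\beta/2)^2}{\E_0\Lambda_M^2}\ge\frac{\beta^2}{4}(\log m)^{-1/8}.
\]
Along $m=2^{j^2}$, the intervals $(m,M]$ are eventually disjoint, while these lower bounds are of order $j^{-1/4}$. The probabilities of disjoint events would then have an infinite sum, a contradiction.
\end{proof}

In the constant-sum game whose losses are all fair coin flips, a player who observes her losses faces $\Prob_0$, whatever her opponent does. Combining the two theorems, we get the following.

\begin{corollary}\label{cor:threshold}
Consider finite two-player constant-sum games with random losses in $[0,1]$, under bandit feedback or full information on one's own losses. Let $R$ be a positive sequence.
\begin{enumerate}[(a)]
\item If $R(T)/\sqrt{T\log\log T}\to\infty$, there is a rule with regret $O(R(T))$ against any adversary, whose self-play converges almost surely to a Nash equilibrium in every such game.
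\item If $R(T)/\sqrt{T\log\log T}\to0$, there is no such rule.
\end{enumerate}
\end{corollary}
\begin{proof}
Appendix~\ref{app:s} constructs a schedule that satisfies the hypotheses of Theorem~\ref{thm:upper}, with $s_T=O(R(T))$. This proves (a). Part (b) follows from Theorem~\ref{thm:lower}.
\end{proof}

\begin{remark}
The same threshold governs stochastic convex minimization. For $N=1$, Theorem~\ref{thm:upper} gives a convergent sequence $\bar x_T$ with expected error $O(s_T/T)$. Conversely, let $p_t$ be the outputs of a method for linear functions on $[0,1]$. If its expected error is uniformly $o(\varphi(t)/t)$, then the errors sum to $o(\varphi(T))$, and Theorem~\ref{thm:lower} applies. In particular, no method with the optimal rate $O(1/\sqrt t)$ at all times has almost surely convergent outputs on all instances.
\end{remark}

\section{A mean-based example with optimal regret}\label{sec:mean}
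We turn to the model of \cite{mps}, where the only noise is the players' own randomization. In matching pennies, the players choose $I_t,J_t\in\{-1,1\}$, and the column player pays $I_tJ_t$ to the row player. Let $U_t=\sum_{j\le t}I_j$ and $V_t=\sum_{j\le t}J_j$. Given $\F_t$, the next actions are independent, with means
\[
a_t=\E[I_{t+1}\mid\F_t],\qquad b_t=\E[J_{t+1}\mid\F_t].
\]
The unique equilibrium is $a=b=0$. The rules are mean-based if $a_t$ is a function of $(t,V_t)$ and $b_t$ is a function of $(t,U_t)$. The regrets are
\[
R^1_T=|V_T|-\sum_{t<T}a_tJ_{t+1},\qquad R^2_T=|U_T|+\sum_{t<T}b_tI_{t+1}.
\]
The conjecture of \cite{mps} asserts that mean-based rules with regret $O(\sqrt T)$ cannot have $(a_t,b_t)\to(0,0)$ almost surely.

\begin{theorem}\label{thm:mean}
There are two mean-based rules, each with regret at most $C\sqrt T$ for every $T$ and every sequence of opposing actions, such that $(a_t,b_t)\to(0,0)$ almost surely in self-play.
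\end{theorem}

\subsection{Construction}
We want to keep $U_t$ and $V_t$ in a zone where the regret does not force a reaction. Only the row player can steer $U$, and only the column player knows it. The column player will therefore write the sign of $U$ into the residue of $V$ modulo some period, where the row player can read it. To do so the players must first erase that residue, and they have no memory. We use the fact that simultaneous moves do not preserve volume, which is familiar from \cite{cp}, to build a ratchet in the spirit of Brownian motors \cite{reimann}.

Time is divided into epochs $k=4,5,\dots$. In epoch $k$, let
\[
n=2^k,\quad\epsilon=n^{-1},\quad m=n^{18},\quad\ell=n^{25},\quad w=n^{33},\quad D=n^{34},\quad r=r_k=n^{35}.
\]
Define
\begin{gather*}
\theta(v)=\sgn(v)\min\{1,(|v|/r-1)_+\},\qquad e(v)=-\sgn\sin(2\pi v/\ell),\\
c(v)=\max\{-1,\min\{1,2\cos(2\pi v/\ell)\}\}.
\end{gather*}
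The response $\theta$ is that of dual averaging with $\psi(a)=|a|+a^2/2$ and $s=r$, and it vanishes on $[-r,r]$. The function $c$ equals $1$ within $\ell/6$ of $\ell\Z$, and $-1$ within $\ell/6$ of $\ell/2+\ell\Z$. The players use
\[
a_t=\theta(V_t)+(1-|\theta(V_t)|)\,\tilde a_t,\qquad b_t=-\theta(U_t)+(1-|\theta(U_t)|)\,\tilde b_t,
\]
with perturbations $|\tilde a_t|,|\tilde b_t|\le\epsilon$ that we now specify.

Let $P_t=\prod_{j\le t}I_j=(-1)^{(t-U_t)/2}$ and $Q_t=\prod_{j\le t}J_j=(-1)^{(t-V_t)/2}$. An epoch consists of $n^6$ cycles, which alternately correct $U$ and $V$. A cycle that corrects $U$ has three phases.
\begin{enumerate}
\item \emph{Rest.} For $n^{64}$ rounds, $\tilde a=\tilde b=0$.
\item \emph{Write.} There are $n^{29}$ blocks of four rounds. Within a block, $(\tilde a,\tilde b)$ takes the successive values
\[
(0,0),\qquad\big(\epsilon\,e(V)\,Q,\ \epsilon\sgn(U)\,P\big),\qquad(\epsilon Q,\,0),\qquad(0,\,\epsilon P),
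\]
where $U,V,P,Q$ are the current values.
\item \emph{Read.} For $r$ rounds, $\tilde a=-\epsilon\,c(V)$ and $\tilde b=0$.
\end{enumerate}
A cycle that corrects $V$ is obtained by exchanging $(\tilde a,U,P)$ with $(\tilde b,V,Q)$. Both rules are mean-based, and the length of the epoch lies between $r^2$ and $2r^2$.

\subsection{Regret and convergence}
The proof has three steps.
\begin{enumerate}[(i)]
\item The perturbations cost little regret against any opponent.
\item In self-play, an epoch that starts in $[-r/2,r/2]^2$ is unlikely to leave $[-r,r]^2$.
\item The regret bound brings the process back to that region, whatever happened earlier.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
(i) Fix any sequence $(J_t)$ and an initial segment of epoch $k$, over which $V$ goes from $V'$ to $V''$. The function $\Theta(v)=\int_0^v\theta$ has a $1/r$-Lipschitz derivative, and $|v|-3r/2\le\Theta(v)\le|v|$. Therefore
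\[
\sum_t\theta(V_t)J_{t+1}\ge\sum_t\Big(\Theta(V_{t+1})-\Theta(V_t)-\frac1{2r}\Big)\ge|V''|-|V'|-\frac{5r}2 .
\]
The write phases change the payoff by at most $n^6\cdot4n^{29}\epsilon=4r/n$.

In a read phase of the row player, the perturbation is $-\epsilon h(V_t)$, where $h=c\,(1-|\theta|)$ is $14/\ell$-Lipschitz. The function $c$ has an antiderivative bounded by $\ell/2$, and $1-|\theta|$ has total variation $2$. Integrating by parts, the integral of $h$ over any interval is at most $2\ell$ in absolute value. Comparing each term $h(V_t)J_{t+1}$ with $\int_{V_t}^{V_{t+1}}h$, we get, over any part of the phase,
\[
\Big|\sum_th(V_t)J_{t+1}\Big|\le2\ell+\frac{7r}{\ell}\le9\ell .
\]
The read phases thus cost at most $9n^6\epsilon\ell=9r/n^5$.

Since $n\ge16$, we obtain $\sum_ta_tJ_{t+1}\ge|V''|-|V'|-3r$ over the segment. The same argument applies to the column player. Summing over epochs,
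\begin{equation}\label{eq:regk}
R^1_T,\ R^2_T\le3\sum_{j\le k}r_j\le4r_k\qquad\text{for }T\text{ in epoch }k .
\end{equation}
For $k>4$ we have $T\ge r_{k-1}^2$ and $r_k=2^{35}r_{k-1}$. So both regrets are $O(\sqrt T)$.

(ii) Let $k$ be large, and suppose that $|U|,|V|\le r/2$ at the start of epoch $k$. We claim that, with conditional probability $1-O(1/n)$, we have $|U|,|V|\le r$ throughout the epoch. Until it leaves this square, the process coincides with the one defined by $a=\tilde a$ and $b=\tilde b$. It suffices to prove the claim for the latter process.

We first compute the drift of $V$ over a write block, in a cycle that corrects $U$. Let the block start at time $t$ with $|U_t|\ge2$, and let $\sigma=\sgn U_t=\sgn U_{t+1}$. In the first and third rounds, $b=0$. In the second, $b=\epsilon\sigma P_{t+1}$, which has mean zero given $\F_t$ because $I_{t+1}$ is uniform. Only the fourth round contributes, with $b=\epsilon P_{t+3}$. Now
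\begin{align*}
\E[P_{t+3}\mid\F_{t+2}]&=P_{t+2}\,a_{t+2}=\epsilon P_{t+2}Q_{t+2},\\
\E[P_{t+2}Q_{t+2}\mid\F_{t+1}]&=P_{t+1}Q_{t+1}\,a_{t+1}b_{t+1}=\epsilon^2\sigma\,e(V_{t+1}).
\end{align*}
It follows that
\begin{equation}\label{eq:ratchet}
\E[V_{t+4}-V_t\mid\F_t]=\epsilon^4\sigma\,\E[e(V_{t+1})\mid\F_t].
\end{equation}
This drift points towards the nearest point of the \emph{target} lattice, which is $\ell\Z$ if $\sigma=1$ and $\ell/2+\ell\Z$ if $\sigma=-1$.

Call a cycle that corrects $U$ \emph{good} if the following hold.
\begin{enumerate}[(a)]
\item During the rest phase, $U$ and $V$ stay within $w$ of their initial values.
\item At the end of the rest phase, $\dist(V,\frac\ell2\Z)\ge3m$.
\item During the write phase, the martingale part of $V$, taken block by block, stays in $[-m,m]$.
\item During the read phase, the martingale parts of $U$ and $V$ stay in $[-m,m]$.
\end{enumerate}
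By the maximal Azuma--Hoeffding inequality, each of (a), (c), (d) fails with probability $e^{-\Omega(n)}$. For (b), note that $V$ performs $n^{64}$ steps of a simple random walk. The resulting law is unimodal on a lattice of spacing $2$, with atoms at most $n^{-32}$. Each residue class modulo $\ell/2$ therefore has probability $O(1/\ell)$, and (b) fails with probability $O(m/\ell)=O(n^{-7})$. We define good cycles for $V$ symmetrically. All $n^6$ cycles are good with probability $1-O(1/n)$.

Consider a good cycle that corrects $U$. Over the whole cycle, $V$ moves by at most $w+4n^{29}+m\le2w$. The coordinate $U$ moves by at most $2w$ before the read phase, and by at most $\epsilon r+m=D+m$ during it.

Suppose further that $|U|\ge2D$ at the start of the cycle. Then $U$ keeps its sign $\sigma$, and $|U|\ge2$, until the read phase. During the write phase, let $\tilde V$ be the initial value of $V$ plus the sum of the drifts \eqref{eq:ratchet}. By (c), $|V-\tilde V|\le m$ at the ends of blocks. In each block, $\tilde V$ moves by at most $\epsilon^4$. Whenever $\dist(\tilde V,\frac\ell2\Z)\ge2m$, it moves by exactly $\epsilon^4$ towards the nearest target point. By (b), it therefore comes within $2m$ of the target lattice in at most $\ell/\epsilon^4=n^{29}$ blocks, and then stays within $2m+1$ of it.

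By (c) and (d), $V$ is within $4m+1\le\ell/6$ of the target lattice throughout the read phase. So $c(V)=\sigma$ in that phase, and $U$ changes by $-\sigma D$, up to an error of at most $m$.

We now follow $U$ over a good cycle that corrects it and the next good cycle. If $|U|\ge2D$ at the start, then $|U|$ changes by at most $4w+m-D\le0$. Otherwise it ends below $3D+4w+m\le4D$. By induction, each coordinate is at most $r/2+2w$ in absolute value at the start of every cycle that corrects it. At all times it is at most $r/2+2w+2D\le r$. This proves the claim.

(iii) Let $\mathcal G$ be the event $(a_t,b_t)\to(0,0)$, and let $T_k$ be the end of epoch $k$. Since $r_k\le r_{k+1}/2$, step (ii) can be applied to successive epochs. As long as it succeeds, $|a_t|,|b_t|\le\epsilon$, which tends to zero. Hence
\begin{equation}\label{eq:capture}
\Prob(\mathcal G\mid\F_{T_k})\ge1-O(2^{-k})\quad\text{on the event }\big\{|U_{T_k}|+|V_{T_k}|\le r_{k+1}/2\big\}.
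\end{equation}
The process $M_T=\sum_{t<T}(a_tJ_{t+1}-b_tI_{t+1})$ is a martingale with increments bounded by $2$, and
\[
|U_T|+|V_T|=R^1_T+R^2_T+M_T .
\]
Fix $t_0$. By \eqref{eq:regk}, $\E[\,|U_{T_k}|+|V_{T_k}|\mid\F_{t_0}]\le8r_k+2t_0$ whenever $T_k\ge t_0$. Since $r_{k+1}/2=2^{34}r_k$, Markov's inequality shows that the event in \eqref{eq:capture} has conditional probability at least $1/2$ for large $k$. Letting $k\to\infty$, we get $\Prob(\mathcal G\mid\F_{t_0})\ge1/2$ for every $t_0$. By L\'evy's zero--one law, $\Prob(\mathcal G)=1$.
\end{proof}

\section{Discussion}\label{sec:disc}
The sensitivity has two effects in the energy of dual averaging. Its size damps the accumulated noise, and its growth pulls the iterates towards one equilibrium. Convergence follows as soon as $s_t$ outgrows the iterated-logarithm envelope of the noise, and Theorem~\ref{thm:lower} shows that no other rule has a better threshold.

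\subsection*{Effects of the source of noise}
Theorems~\ref{thm:lower} and~\ref{thm:mean} concern different kinds of noise. In the first, the noise comes from the payoffs, and the player cannot tell it from a small advantage of one action. In the second, it comes from the players, who can cancel it by signalling. The rules of Theorem~\ref{thm:mean} are not monotone, as the theorem of \cite{mps} requires, and their constants are far too large for practical use. They show that the monotonicity hypothesis of that theorem cannot be dropped.

\subsection*{Future directions}
Three questions remain open. First, Corollary~\ref{cor:threshold} does not decide whether a regret of exact order $\sqrt{T\log\log T}$ is compatible with convergence in every game. Second, Theorem~\ref{thm:lower} concerns convergence to a point, and uses a game with many equilibria. It does not exclude that a rule with optimal regret always approaches the set $\X^\star$. Third, Theorem~\ref{thm:upper} gives no rate, and it would be interesting to determine the trade-off between regret and last-iterate rates such as those of \cite{clwz,fiegel}.

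\appendix
\section{Schedules close to the threshold}\label{app:s}
Suppose that $R(t)/\varphi(t)\to\infty$. Choose integers $1\le t_1<t_2<\cdots$ such that $\gamma_{t_{j+1}}\le\gamma_{t_j}/2$, and $R(t)\ge(j+2)\varphi(t)$ for all $t\ge t_j$. Define
\[
s_t=\sum_{j\ge1}\min\{\gamma_{t_j}t,\ \varphi(t)\}.
\]
Each term is concave, strictly increasing, and zero at $t=0$. By dominated convergence, $s_t/t=\sum_j\min\{\gamma_{t_j},\gamma_t\}\to0$. For $t_j\le t<t_{j+1}$, the first $j$ terms equal $\varphi(t)$, and the others add up to at most $2\gamma_{t_{j+1}}t\le2\varphi(t)$. Therefore
\[
j\,\varphi(t)\le s_t\le(j+2)\varphi(t)\le R(t).
\]
So Assumption~\ref{as:s} holds, $s_t/\varphi(t)\to\infty$, and $s_t\le R(t)$ for all $t\ge t_1$.

\end{document}
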